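\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Polynomial dual section functions]
{Bodies with polynomial dual section functions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A20}

\keywords{Convex bodies, dual quermassintegrals, polynomial integrability, ellipsoids}

\begin{abstract}
Yaskin proved that if the $m$th dual volumes of the parallel sections of a convex body are polynomials of bounded degree in the position of the section, then $m$ is even and the body is an ellipsoid. We give a short self-contained proof that uses no spherical harmonics, fractional derivatives or field extensions. Neither smoothness nor symmetry is assumed.
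\end{abstract}

\maketitle

\section{Introduction}

A convex body $K\subset\R^n$, $n\ge2$, is \emph{polynomially integrable} if, for each $\xi\in\Sp$, the $(n-1)$-dimensional volume of $K\cap(\xi^\perp+t\xi)$ agrees on its support with a polynomial in $t$, of degree bounded independently of $\xi$. The notion is due to Agranovsky \cite{A}. His work and that of Koldobsky, Merkurjev and Yaskin \cite{KMY} showed that the smooth bodies of this kind are exactly the ellipsoids in odd dimensions. Boman \cite{B} found another approach through the range conditions for the Radon transform; see also \cite[Section 7]{ABKVY}.

The subject grew out of Newton's lemma on ovals and Arnold's problems on algebraically integrable domains, which are surveyed in \cite{ABKVY}. Vassiliev \cite{V} settled the even-dimensional case. A recent preprint of Shan \cite{S} treats smooth convex bodies in odd dimensions by a reduction to \cite{KMY}.

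Yaskin \cite{Y} replaced the volume of a section by its dual volumes in the sense of Lutwak \cite{L}. Suppose that the origin is an interior point of $K$, and let $m$ be an integer with $1\le m\le n-1$. The $m$th dual volume of $K\cap(\xi^\perp+t\xi)$ about the point $t\xi\in K$ is
\begin{equation}\label{def}
A_{K,m,\xi}(t)=\frac1{n-1}\int_{\Sp\cap\xi^\perp}\rho_{K-t\xi}^m(\eta)\,d\eta ,
\end{equation}
where $\rho$ denotes the radial function. For $m=n-1$ this is the ordinary volume. The body $K$ has a \emph{polynomial $m$th dual section function} if there are a positive integer $N$ and continuous functions $a_0,\dots,a_N$ on $\Sp$ such that
\begin{equation}\label{hyp}
A_{K,m,\xi}(t)=\sum_{k=0}^N a_k(\xi)t^k,\qquad \xi\in\Sp,\quad -\rho_K(-\xi)\le t\le\rho_K(\xi).
\end{equation}
The main result of \cite{Y} is that \eqref{hyp} holds if and only if $m$ is even and $K$ is an ellipsoid.

The substantial case is that of even $m$. The proof in \cite{Y}, the only one we know for general $m$, first shows that
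\begin{equation}\label{p}
p_j(x)=\|x\|_K^j+(-\|-x\|_K)^j
\end{equation}
is a polynomial for all large $j$. This uses integration over Grassmannians, fractional derivatives and their analytic continuation, the Funk--Hecke theorem, and identities for Legendre polynomials. It then quotes the algebraic part of \cite{KMY}, which works in a quadratic extension of the field of rational functions and uses the Jordan--von Neumann theorem.

We keep the intermediate statement about $p_j$, but replace both the way to it and the way from it. Integrating \eqref{hyp} against $\ip\xi v^l$ and using the binomial theorem gives a recursion in $l$ for the moments $\int_{\Sp}\|\theta\|_K^j\ip\theta v^l\,d\theta$. The recursion confines the moments with $l\equiv j\pmod 2$ to the finite-dimensional space of homogeneous polynomials of degree $j$ in $v$. After normalization they converge to $p_j(v)$, so $p_j$ lies in that space too. Two identities between power sums and the rational root test then produce the equation of the ellipsoid.

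Several ingredients have earlier sources. The idea of moving an averaging operator from the body to a test function is from \cite{Y}, as is the argument for odd $m$, of which we only shorten the computation. The first identity in \eqref{ids} and the use of integrality over the polynomial ring are from \cite{KMY}. Boman also recovers a quadratic form from power sums by first showing that it is rational. Concentration of the kernels $\ip\theta v^l$ is the classical device of Landau and de la Vall\'ee Poussin.

\section{Definitions and auxiliary facts}

Throughout, $K$ is a compact convex set with the origin in its interior, $\chi_K$ is its indicator function, and $\|x\|_K=\min\{a\ge0:x\in aK\}$. For $y\in K$ and $\eta\in\Sp$ we have $\rho_{K-y}(\eta)=\max\{s\ge0:y+s\eta\in K\}$. In particular, $\rho_K=\|\cdot\|_K^{-1}$ on $\Sp$. We put $r_0=\min_{\Sp}\rho_K$ and write $\kappa$ for the volume of the unit ball in $\R^{n-1}$.

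Let $\sigma_\theta$ be the uniform probability measure on $\Sp\cap\theta^\perp$. For $|z|\le1$ and a bounded Borel function $\varphi$ on $\Sp$, let
$$M_z\varphi(\theta)=\int\varphi\big(z\theta+\sqrt{1-z^2}\,\eta\big)\,d\sigma_\theta(\eta)$$
be the mean of $\varphi$ over $\{\xi\in\Sp:\ip\xi\theta=z\}$. The pairs of unit vectors with inner product $z$ form a single $O(n)$-orbit. Its invariant probability measure is unique, so it is preserved when the two vectors are exchanged. Hence
\begin{equation}\label{sym}
\int_{\Sp}\varphi\,M_z\psi=\int_{\Sp}\psi\,M_z\varphi .
\end{equation}

\begin{lemma}\label{avg}
If $\varphi\in C(\Sp)$ and $0<t<r_0$, then
$$\int_{\Sp}A_{K,m,\xi}(t)\varphi(\xi)\,d\xi
=m\kappa\int_{\Sp}\int_t^{\rho_K(\theta)}r^{m-1}\Big(1-\frac{t^2}{r^2}\Big)^{\frac m2-1}M_{t/r}\varphi(\theta)\,dr\,d\theta .$$
\end{lemma}

\begin{proof}
Put $\psi_r(\theta)=\chi_K(r\theta)$. By \eqref{def} and the substitution $r=\sqrt{t^2+s^2}$,
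\begin{align}
A_{K,m,\xi}(t)&=m\kappa\int_0^\infty s^{m-1}\int\chi_K(t\xi+s\eta)\,d\sigma_\xi(\eta)\,ds\label{layer}\\
&=m\kappa\int_t^\infty r^{m-1}\Big(1-\frac{t^2}{r^2}\Big)^{\frac m2-1}M_{t/r}\psi_r(\xi)\,dr.\notag
\end{align}
Integrate against $\varphi$ and apply Fubini's theorem and \eqref{sym}. It remains to note that $\psi_r(\theta)$ equals $1$ for $r\le\rho_K(\theta)$ and $0$ otherwise.
\end{proof}

We need two facts from elementary algebra. First,
\begin{equation}\label{newton}
\alpha^j+\beta^j=D_j(\alpha+\beta,\alpha\beta),
\end{equation}
where the polynomials $D_j(X,Y)$ are given by $D_0=2$, $D_1=X$ and $D_{j+1}=XD_j-YD_{j-1}$. For $j\ge1$, the polynomial $D_j$ is monic of degree $j$ in $X$.

The second fact is the \emph{rational root test}: a rational function on $\R^n$ that is a root of a monic polynomial with coefficients in $\R[x_1,\dots,x_n]$ is itself a polynomial. Indeed, if the function is $U/V$ in lowest terms, then $V$ divides a power of $U$, so $V$ is constant by unique factorization.

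\section{Main results}

\begin{lemma}
For even $m$, every ellipsoid $E$ with the origin in its interior has a polynomial $m$th dual section function.
\end{lemma}

\begin{proof}
Write $E=\{x:F(x)\le0\}$, where $F$ is a quadratic polynomial with positive definite quadratic part. If $t\xi\in E$, the roots of $s\mapsto F(t\xi+s\eta)$ are $\rho_{E-t\xi}(\eta)$ and $-\rho_{E-t\xi}(-\eta)$. The coefficient of $s^2$ is positive and independent of $t$. So the sum and the product of the roots are polynomials in $t$, of degrees at most $1$ and $2$, with coefficients continuous in $(\xi,\eta)$. By \eqref{newton}, $\rho^m_{E-t\xi}(\eta)+\rho^m_{E-t\xi}(-\eta)$ is such a polynomial of degree at most $m$. Now integrate over $\eta\in\Sp\cap\xi^\perp$.
\end{proof}

\begin{theorem}\label{odd}
If $m$ is odd, then no convex body satisfies \eqref{hyp}.
\end{theorem}

\begin{proof}
For $0<t<r_0$, Lemma \ref{avg} with $\varphi=1$ gives
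$$\int_{\Sp}A_{K,m,\xi}(t)\,d\xi=\kappa\int_{\Sp}\big(\rho_K^2-t^2\big)^{m/2}
=\kappa\sum_{i=0}^\infty(-1)^i\binom{m/2}{i}t^{2i}\int_{\Sp}\rho_K^{m-2i}.$$
No term of this series vanishes, whereas \eqref{hyp} would make its sum a polynomial.
\end{proof}

\begin{theorem}\label{even}
If $m$ is even and $K$ satisfies \eqref{hyp}, then $K$ is an ellipsoid.
\end{theorem}

\begin{proof}
Fix an integer $j>N$. Let $\mathcal P_j$ be the space of restrictions to $\Sp$ of homogeneous polynomials of degree $j$. For $l\ge0$ with $l\equiv j\pmod 2$, set
$$\mu_l(v)=\int_{\Sp}\|\theta\|_K^j\,\ip\theta v^l\,d\theta,\qquad v\in\Sp.$$

\smallskip
\emph{Step 1: every $\mu_l$ belongs to $\mathcal P_j$.}
For $l\le j$ this follows on multiplying by $|v|^{j-l}$. Now let $l=j+2+2e$ with an integer $e\ge0$. By induction, it suffices to express $\mu_l$ as a linear combination of $\mu_{l-2},\mu_{l-4},\dots$.

Take $\varphi(\xi)=\ip\xi v^l$, and write $u=\ip\theta v$ and $d=m/2-1\ge0$. The projection of $v$ onto $\theta^\perp$ has length $\sqrt{1-u^2}$. So the $\sigma_\theta$-mean of $\ip\eta v^{2i}$ is a positive constant times $(1-u^2)^i$, while odd powers have mean zero. By the binomial theorem,
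\begin{equation}\label{binom}
(1-z^2)^dM_z\varphi(\theta)=\sum_{0\le i\le l/2}c_i\,z^{l-2i}(1-z^2)^{d+i}\,u^{l-2i}(1-u^2)^i ,
\end{equation}
where the constants $c_i>0$ depend only on $n$, $l$ and $i$. Write this polynomial as $\sum_kQ_k(u)z^k$. Each $Q_k$ involves only the powers $u^l,u^{l-2},\dots$. Since $m+j=l+2d-2e$, the coefficient of $u^l$ in $Q_{m+j}$ is
\begin{equation}\label{lead}
(-1)^{d+e}\sum_{0\le i\le l/2}c_i\binom{d+i}{e}.
\end{equation}
It is not zero, because all terms of the sum are nonnegative and the term $i=e$ is positive.

Insert \eqref{binom} into Lemma \ref{avg} and use
$$\int_t^\rho r^{m-1}\Big(\frac tr\Big)^kdr=
\begin{cases}(\rho^{m-k}t^k-t^m)/(m-k),&k\ne m,\\ t^m(\log\rho-\log t),&k=m.\end{cases}$$
The right-hand side in the lemma becomes a finite linear combination of powers of $t$ and of $t^m\log t$, and these functions are linearly independent on $(0,r_0)$. By \eqref{hyp}, the left-hand side is a polynomial of degree at most $N$. Comparing the coefficients of $t^{m+j}$, we obtain
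$$\int_{\Sp}\|\theta\|_K^j\,Q_{m+j}(\ip\theta v)\,d\theta=0\qquad\text{for all }v\in\Sp.$$
As \eqref{lead} is nonzero, this expresses $\mu_l$ through $\mu_{l-2},\mu_{l-4},\dots$ with coefficients independent of $v$.

\smallskip
\emph{Step 2: the function $p_j$ in \eqref{p} is a polynomial.}
Pairing $\theta$ with $-\theta$ gives
$$\mu_l(v)=\int_{\ip\theta v>0}p_j(\theta)\ip\theta v^l\,d\theta .$$
Divide by $w_l=\int_{\ip\theta v>0}\ip\theta v^l\,d\theta$, which does not depend on $v$. As $l\to\infty$, the probability densities $\ip\theta v^l/w_l$ on the hemisphere concentrate at $v$. Since $p_j$ is continuous, $\mu_l(v)/w_l\to p_j(v)$. The finite-dimensional space $\mathcal P_j$ is closed under pointwise limits, so the restriction of $p_j$ to $\Sp$ lies in $\mathcal P_j$. By homogeneity, $p_j$ is a polynomial on $\R^n$. This holds for every $j>N$.

\smallskip
\emph{Step 3: the equation of $K$.}
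Put $\alpha(x)=\|x\|_K$ and $\beta(x)=-\|-x\|_K$, so that $p_j=\alpha^j+\beta^j$. Let $L=\alpha+\beta$ and $B=\alpha\beta$. Then $B<0$ away from the origin, and
\begin{equation}\label{ids}
2B^j=p_j^2-p_{2j},\qquad B^jL=p_jp_{j+1}-p_{2j+1}.
\end{equation}
Fix $j>N$. By Step 2 and \eqref{ids}, the functions $B^j$, $B^{j+1}$ and $B^jL$ are polynomials, so $B$ and $L$ are rational. The rational root test, applied to $X^j-B^j$, shows that $B$ is a polynomial. Applied next to $D_j(X,B)-p_j$, which has the root $L$ by \eqref{newton}, it shows that $L$ is a polynomial.

By homogeneity, $L$ is a linear form and $B$ is a negative definite quadratic form. Since $1-\beta>0$,
$$K=\{1-\alpha\ge0\}=\{(1-\alpha)(1-\beta)\ge0\}=\{x:L(x)-B(x)\le1\},$$
and this set is an ellipsoid.
\end{proof}

\section{Final remarks}

The coefficient of $u^l$ in $M_z\varphi$ is the Legendre polynomial of degree $l$ and dimension $n$, by Laplace's integral formula. Thus \eqref{lead} is, up to a nonzero factor, the multiplier $\lambda_l(m+j)$ of \cite{Y}. The recursion uses only this leading coefficient, which is why the operators $M_z$ never have to be diagonalized.

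The proofs of Theorems \ref{odd} and \ref{even} use \eqref{hyp} only for $t$ in some interval $(0,\varepsilon)$, and they use convexity only to obtain \eqref{layer}. If \eqref{layer} is taken as the definition of $A_{K,m,\xi}$, they apply unchanged to every star body with a positive continuous radial function and to every real $m>0$. In that setting too, \eqref{hyp} on $(0,\varepsilon)$ forces $m$ to be an even integer and $K$ to be an ellipsoid.

\end{document}
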